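\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}
\newcommand{\nD}{\nabla^{\mathcal D}}

\title[A short proof of the nearly Sasakian rigidity theorem]{A short proof that nearly Sasakian manifolds of dimension greater than five are Sasakian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Nicola, Dileo and Yudin showed that, from dimension seven on, the nearly Sasakian condition implies the Sasakian one. We give a short self-contained proof, based on the exterior derivative of a single $2$-form. It needs no spectral decomposition and no explicit formula for $\nabla\phi$. The same argument yields their splitting theorem for nearly cosymplectic manifolds.
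\end{abstract}

\maketitle

\section{Introduction}

The nearly K\"ahler condition $(\nabla_XJ)X=0$ is strictly weaker than the K\"ahler condition in every even dimension from six on. It has two classical counterparts for an almost contact metric structure $(\phi,\xi,\eta,g)$. The structure is \emph{nearly Sasakian} if
\begin{equation}\label{ns}
(\nabla_X\phi)X=g(X,X)\xi-\eta(X)X
\end{equation}
for all $X$, and \emph{nearly cosymplectic} if $(\nabla_X\phi)X=0$ for all $X$. These notions go back to Blair, Showers and Yano \cite{BSY} and to Blair \cite{Blair71}, respectively.

The sphere $S^5$ carries a nearly Sasakian structure which is not Sasakian \cite{BSY}. De Nicola, Dileo and Yudin \cite[Theorem~3.3]{DDY} discovered that there are no such examples in higher dimensions. Their proof studies the tensor $h=\nabla\xi+\phi$. It starts from identities of Olszak \cite{Olszak,Olszak1} and from the results of Cappelletti-Montano and Dileo \cite{CD} on the eigenvalues of $h^2$ and the associated totally geodesic foliations. These lead to complete formulas for $\nabla\phi$, $\nabla h$ and $\nabla(\phi h)$, and then $d^2=0$ forces $h=0$. The four authors later gave a streamlined and self-contained proof in \cite{CDDY}. That proof also shows that the spectrum is constant, splits the tangent bundle into eigenbundles, and uses the splitting to determine $\nabla\phi$.

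Here we show that these intermediate steps can be omitted. The forms differentiated in \cite{DDY} are those of $h$ and $\phi h$. Their derivatives involve the part of $\nabla\phi$ along $\ker\eta$, which must therefore be computed first. We use instead the form $\beta=g(\phi h^2\,\cdot,\cdot)$. The factor $h^2$ is parallel on $\ker\eta$ and, for a purely algebraic reason, annihilates the unknown part of $\nabla\phi$. This gives at once
\[
d\beta=3\,\eta\wedge g(\phi h^3\,\cdot,\cdot),
\]
and one more differentiation proves the theorem.

Several ingredients are not new, although we prove them all. Lemma~\ref{basic} collects facts from \cite{BSY,Olszak}, and its proof is essentially that of \cite{CDDY}. Proposition~\ref{parallelA} and the identity \eqref{hkills} are the components along $\ker\eta$ of formulas of Olszak \cite{Olszak}, and the sectional curvature computation in Proposition~\ref{parallelA} follows \cite{CDDY}. That $h=0$ implies the Sasakian condition is in \cite{Olszak1}. The idea of concluding from $d^2=0$ and the nondegeneracy of $d\eta$ belongs to \cite{DDY}. What we add is the choice of $\beta$, together with two shortcuts: a reflection argument for the curvature, and an algebraic derivation of \eqref{hkills}. The latter is the familiar argument that elements of the centroid of an algebra commute on products.

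In the last section, which is not needed for the main theorem, we apply the same method to recover the classification of nearly cosymplectic manifolds obtained in \cite{DDY}.

\section{Definitions and known results}

Let $(M,g)$ be a Riemannian manifold of dimension $2n+1$, with Levi-Civita connection $\nabla$. An \emph{almost contact metric structure} consists of a unit vector field $\xi$, its dual $1$-form $\eta$, and a skew-symmetric endomorphism $\phi$ with $\phi^2=-I+\eta\otimes\xi$. Thus $\phi\xi=0$, and $\phi$ is an orthogonal complex structure on $\D=\ker\eta$. The structure is \emph{Sasakian} exactly when
\begin{equation}\label{sas}
(\nabla_X\phi)Y=g(X,Y)\xi-\eta(Y)X
\end{equation}
for all $X,Y$; see \cite[Theorem~6.3]{Blair}.

We write $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$ and use two textbook facts. First, a linear isometry of $T_xM$ preserving the function $g(R(X,Y)Y,X)$ preserves $R$. Second, a Killing field $\xi$ satisfies $\nabla^2_{X,Y}\xi=R(X,\xi)Y$. See \cite[Chapter~V, \S1, and Chapter~VI, \S2]{KN}.

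On a nearly Sasakian manifold we put
\[
AX=\nabla_X\xi,\qquad h=A+\phi.
\]

\begin{lemma}\label{basic}
The operators $A$ and $h$ are skew-symmetric and vanish on $\xi$. In particular, $\xi$ is Killing. Moreover,
\[
h\phi=-\phi h,\qquad \nabla_\xi\phi=\phi h,\qquad \Lie_\xi\phi=3\phi h.
\]
\end{lemma}

\begin{proof}
Differentiating $g(\xi,\xi)=1$ and $\phi\xi=0$ shows that $A$ takes values in $\D$ and that $(\nabla_X\phi)\xi=-\phi AX$. Hence \eqref{ns} with $X=\xi$ gives $A\xi=0$, and so $h\xi=0$. Polarizing \eqref{ns} at $X$ and $\xi$, we get
\[
(\nabla_\xi\phi)X-\phi AX=\eta(X)\xi-X=\phi^2X.
\]
Thus $\nabla_\xi\phi=\phi h$, and $h=-\phi\nabla_\xi\phi$. The operator $\nabla_\xi\phi$ is skew-symmetric, and it anticommutes with $\phi$ because $\nabla_\xi(\phi^2)=\nabla_\xi(\eta\otimes\xi)=0$. It follows that $h$ has the same two properties, so $A=h-\phi$ is skew-symmetric. Finally, $\Lie_\xi\phi=\nabla_\xi\phi+\phi A-A\phi=3\phi h$.
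\end{proof}

By the lemma, $A$ and $h$ preserve $\D$, and on $\D$ we have
\begin{equation}\label{alg}
\phi A+A\phi=2I,\qquad \phi A-A\phi=2\phi h,\qquad h^2=A^2+I.
\end{equation}
The last identity gives $|AX|^2=|X|^2+|hX|^2$ for $X\in\D$. Therefore $d\eta=2g(A\,\cdot,\cdot)$ is nondegenerate on $\D$, as first shown in \cite{CD}.

Let $\nD$ be the connection on the bundle $\D$ obtained by projecting $\nabla$ orthogonally. If an endomorphism $F$ preserves $\D$ and $F\xi=0$, then
\[
g((\nD_XF)Y,Z)=g((\nabla_XF)Y,Z)\qquad\text{for }Y,Z\in\D.
\]

\section{Nearly Sasakian manifolds}

Throughout this section $M$ is nearly Sasakian. We first find two endomorphisms of $\D$ that are parallel in the directions of $\D$.

\begin{proposition}\label{parallelA}
We have $\nD A=0$.
\end{proposition}

\begin{proof}
Differentiating \eqref{ns} gives $(\nabla^2_{X,Y}\phi)Y=g(Y,Y)AX-g(AX,Y)Y$. Hence
\[
Q(X,Y):=g((\nabla^2_{X,Y}\phi)Y,X)=-g(AX,Y)\,g(X,Y)
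\]
changes sign when $X$ and $Y$ are exchanged. Put $k(X,Y)=g(R(X,Y)Y,X)$. By the symmetries of $R$, the Ricci identity and the skew-symmetry of the operator $\nabla^2_{Y,X}\phi$,
\[
\frac12\frac{d}{dt}\Big|_{t=0}k(e^{t\phi}X,e^{t\phi}Y)=g([R(X,Y),\phi]Y,X)=Q(X,Y)+Q(Y,X)=0.
\]
Since $X,Y$ are arbitrary, the isometries $e^{t\phi}$ of each tangent space preserve $k$, and therefore $R$. Now $e^{\pi\phi}$ fixes $\xi$ and equals $-I$ on $\D$. So for $X,Y,Z\in\D$ the number
\[
g((\nabla_XA)Y,Z)=g(R(X,\xi)Y,Z)
\]
equals its own negative, and vanishes. It also vanishes for $X=\xi$, as $R(\xi,\xi)=0$.
\end{proof}

\begin{proposition}\label{parallelB}
We have $\nD_X(\phi h^2)=0$ for every $X\in\D$.
\end{proposition}

\begin{proof}
For $X,Y\in\D$ put $X\times Y=(\nD_X\phi)Y$. By \eqref{ns}, this product is skew-symmetric. Differentiating $\phi^2=-I$ and $\phi A+A\phi=2I$, and using $\nD A=0$, we see that $\nD_X\phi$ anticommutes with $\phi$ and with $A$. Together with skew-symmetry, this gives
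\[
F(X\times Y)=-X\times FY=-FX\times Y\qquad\text{for }F=\phi\text{ and }F=A.
\]
Consequently,
\[
A\phi(X\times Y)=-A(\phi X\times Y)=\phi X\times AY=-\phi(X\times AY)=\phi A(X\times Y).
\]
Since $\phi A-A\phi=2\phi h$, we obtain
\begin{equation}\label{hkills}
h(X\times Y)=0.
\end{equation}
Finally, $h^2=A^2+I$ is $\nD$-parallel and commutes with $\phi$, so
\[
(\nD_X(\phi h^2))Y=(\nD_X(h^2\phi))Y=h^2(X\times Y)=0.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{DDY}}]\label{main}
If $M$ is nearly Sasakian and $\dim M=2n+1>5$, then $M$ is Sasakian.
\end{theorem}

\begin{proof}
Consider the $2$-forms
\[
\beta(X,Y)=g(\phi h^2X,Y),\qquad \gamma(X,Y)=g(\phi h^3X,Y).
\]
By Proposition~\ref{parallelB}, $\nabla\beta$ vanishes on triples of vectors in $\D$, hence so does $d\beta$. As $i_\xi\beta=0$, this means that $d\beta=\eta\wedge i_\xi d\beta=\eta\wedge\Lie_\xi\beta$. The flow of the Killing field $\xi$ preserves $g$, $\D$ and $A$, and therefore $h^2$, by \eqref{alg}. Since $\Lie_\xi\phi=3\phi h$, we get $\Lie_\xi\beta=3\gamma$. Thus $d\beta=3\eta\wedge\gamma$, and $d^2\beta=0$ yields
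\begin{equation}\label{wedge}
d\eta\wedge\gamma=0\quad\text{on }\D.
\end{equation}

Fix $X\in\D_x$ and let $Y=\phi hX$. Then $d\eta(X,Y)=2g(hX-\phi X,\phi hX)=0$. The vectors of $\D_x$ that are $d\eta$-orthogonal to $X$ and $Y$ form a subspace of dimension at least $2n-2>n$. Since $d\eta$ is nondegenerate on $\D_x$, this subspace is not isotropic, so it contains $Z,W$ with $d\eta(Z,W)=1$. Evaluating \eqref{wedge} on $X,Y,Z,W$ leaves a single term:
\[
0=\gamma(X,Y)=g(h^3X,hX)=-|h^2X|^2.
\]
Hence $h^2=0$, and $h=0$ because $h$ is skew-symmetric.

It remains to check \eqref{sas}. The tensor
\[
T(X,Y,Z)=g\big((\nabla_X\phi)Y-g(X,Y)\xi+\eta(Y)X,\,Z\big)
\]
is skew-symmetric in $Y,Z$ and vanishes for $X=Y$ by \eqref{ns}, so it is a $3$-form. It vanishes on $\D$, since $\phi=-A$ is $\nD$-parallel. Also $i_\xi T=g(\phi h\,\cdot,\cdot)=0$ by Lemma~\ref{basic}. Therefore $T=0$.
\end{proof}

\section{Nearly cosymplectic manifolds}

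Now let $M$ be nearly cosymplectic, and put $h=A=\nabla\xi$. The preceding computations apply with the right-hand side of \eqref{ns} replaced by zero. The changes are as follows.
\begin{itemize}
\item In Lemma~\ref{basic}, polarization gives $\nabla_\xi\phi=\phi A$, which is again $\phi h$. The statement is unchanged.
\item The first and last identities in \eqref{alg} become $\phi A+A\phi=0$ and $h^2=A^2$. The form $d\eta$ may now be degenerate on $\D$.
\item In the proof of Proposition~\ref{parallelA}, we have $Q=0$.
\end{itemize}
The proofs of Proposition~\ref{parallelB} and of \eqref{wedge} do not depend on the values of the constants in the first and last identities of \eqref{alg}. Hence both propositions and \eqref{wedge} remain valid. Recall that the structure is \emph{coK\"ahler} if $\nabla\phi=0$.

\begin{theorem}[\cite{DDY}]
Let $M$ be a connected nearly cosymplectic manifold of dimension $2n+1>5$.
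\begin{itemize}
\item[(a)] If $h=0$, then $M$ is locally a Riemannian product $\mathbb R\times N^{2n}$ with $N^{2n}$ nearly K\"ahler. It is coK\"ahler if and only if these factors are K\"ahler.
\item[(b)] Otherwise, $M$ is locally a Riemannian product $M^5\times N^{2n-4}$, with $M^5$ nearly cosymplectic but not coK\"ahler, and $N^{2n-4}$ nearly K\"ahler.
\end{itemize}
The splitting is global when $M$ is complete and simply connected.
\end{theorem}

\begin{proof}
Since $\nD h=0$, the bundle $\D$ is the orthogonal sum of the $\nD$-parallel subbundles $K=\D\cap\ker h$ and $E=\operatorname{im}h$, both $\phi$-invariant. For a section $Y$ of $K$ we have $\eta(\nabla_XY)=-g(Y,hX)=0$. So $K$ is parallel for $\nabla$, and hence so is $K^\perp=\mathbb R\xi\oplus E$. The de Rham theorem gives the local, respectively global, splitting along these two distributions. Their leaves are totally geodesic and $\phi$-invariant, so they inherit the identity $(\nabla_X\phi)X=0$. Thus the leaves of $K$ are nearly K\"ahler and those of $K^\perp$ are nearly cosymplectic.

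If $h=0$, then $K=\D$, $\nabla_\xi\phi=0$ and $(\nabla_X\phi)\xi=0$, which proves (a). Otherwise, take a nonzero $X\in E$. The vectors $X,\phi X,hX,\phi hX$ of $E$ are nonzero and pairwise orthogonal, so $E$ has even rank at least $4$. The form $d\eta=2g(h\,\cdot,\cdot)$ is nondegenerate on $E$, and $d\eta(X,\phi hX)=0$. If the rank were at least $6$, the second paragraph of the proof of Theorem~\ref{main}, with $E$ in place of $\D$, would give $h^2X=0$. This is impossible, since $h$ is invertible on $E$. Hence the leaves of $K^\perp$ have dimension $5$. They are not coK\"ahler, because $\nabla_\xi\phi=\phi h\neq0$ on them.
\end{proof}

\end{document}
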